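# Damping filter continuation connects all spatially localized exact solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatially localized exact solutions are building blocks in the dynamical systems description of turbulence and pattern formation. The damping filter method of Teramura and Toh searches for them by continuation in the amplitude of a spatially selective damping, but it has not been known which solutions such a continuation can reach. We prove a completeness result for the method, extended by finitely many amplitudes of either sign that act in an arbitrarily thin layer. The first target is the Swift-Hohenberg equation in any dimension. Every localized solution of the filtered equation can be continued to every localized solution of the original equation, with no assumption of symmetry or nondegeneracy. In one dimension, a single finite set of filter functions with bounded amplitudes connects all localized solutions, including all snaking branches and isolas. The second target is the Kuramoto-Sivashinsky equation, with or without dispersion. In one dimension every traveling pulse of positive speed is reached. For nondegenerate pulses in up to three dimensions, we also show that a phase condition removes the singularity of the original method at zero amplitude.

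## I. INTRODUCTION

Exact solutions organize the dynamics of transitional and turbulent flows [1]. In large domains the relevant solutions are spatially localized, and they are hard to find. Newton's method needs a good guess, and continuation in a physical parameter cannot leave an isolated branch.

Teramura and Toh [2] proposed the damping filter method for this problem, building on the filtered simulations of Jiménez and Simens [3]. One damps the field outside a window, finds a solution of the damped equation, and continues it until the damping amplitude vanishes. For the Swift-Hohenberg equation (SHE) they computed a path from a snaking branch to an isola, passing through negative amplitudes. They suggested that nearby localized solutions might be connected in this way more generally. For the Kuramoto-Sivashinsky equation (KSE) they reached one traveling pulse, using a condition on its tail to pass a singularity at zero amplitude. Both results are numerical.

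Much is now known about individual solutions and branches. Windowed guesses have produced localized equilibria of shear flows [4]. Snaking branches and isolas are understood under hypotheses on fronts or pulses [5,6], and have been established by computer-assisted proofs [7]. Such proofs also give planar localized patterns and arcs of them [8–10], as well as pulses of KSE [11]. The rigorous work closest to the filter method is that of Hill, Lloyd and Turner [12], who construct global branches induced by a compact heterogeneity. To our knowledge, none of these works determines which solutions of the homogeneous equation a filter can reach. Paths of steady states are also used in control theory [13,14], for second-order equations with boundary controls.

We first consider SHE, the model for span-wise localization. Theorem 1 shows that the filter connects any two localized solutions, however different they are, in every dimension. The additional filters act only in a layer of arbitrarily small width. Theorem 2 shows that in one dimension the same finitely many filter functions serve for all solutions at once.

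Second, we consider KSE, the model for stream-wise localization. Theorem 3 shows that every one-dimensional pulse of positive speed is reached. Theorem 4 concerns the original one-amplitude filter. It replaces the tail condition by a phase condition, and applies also in two and three dimensions.

The tools are classical: duality with unique continuation as in Runge approximation [15], general position, and the continuation principle of Leray, Schauder and Browder [16]. Deforming approximate solutions into exact ones follows the spirit of Gromov's h-principle [17]. The main new step converts an additive forcing into a multiplicative filter along a whole path, across the zeros of the solution.

The method is developed in Sec. II and applied to SHE and KSE in Secs. III and IV. Section V discusses the scope of the results.

## II. DAMPING FILTER METHOD WITH A THIN LAYER

### A. The filtered equation

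We treat two equations on $\mathbb R^d$ together. The first is SHE,

$$F[u]=\big(r-(1+\Delta)^2\big)u+2u^3-u^5,\qquad r<0. \tag{1}$$

The second is KSE in a frame moving with speed $c$,

$$F[u]=(c-u)\partial_1u-\partial_1^2u-\delta\,\Delta\partial_1u-\Delta^2u,\qquad \delta\ge0. \tag{2}$$

Reference [2] treats $d=1$ and $\delta=0$. The filtered equation is

$$F[u]-U(x)u-V(x)u=0. \tag{3}$$

The *outer filter* $U$ is continuous and tends to a constant $A$ at infinity. A *window* is a continuous function $H$ with $0\le H\le1$ and $H\to1$ at infinity. The original method has $U=A_fH$ and $V=0$.

The *layer filter* $V$ acts in $\omega=\{|x_1|<\ell\}$, where $\ell>0$ is arbitrary. It has the form

$$V=\sum_{j=1}^Na_jH_j,\qquad H_j\in C_c^\infty(\omega),\quad 0\le H_j\le1. \tag{4}$$

Positive amplitudes damp and negative amplitudes excite. Every finite-dimensional subspace of $C_c^\infty(\omega)$ lies in a family of this form. Within proofs we also allow $V\in C_0(\omega)$, the uniform closure of $C_c^\infty(\omega)$.

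Fix $p=d+1$. A *localized solution* is a nonzero solution in $W^{4,p}(\mathbb R^d)$. This space embeds in $C^3$ and contains all exponentially decaying solutions. Paths are continuous in $W^{4,p}$ for $u$, and in the supremum norm for the filters.

Write $\mu$ for $U$ together with $r$ or $c$. We call $\mu$ *regular* if $A\ge0$ for SHE, and if

$$A>\tfrac14\qquad\text{or}\qquad A>0,\ c>0$$

for KSE. The symbol of $A-F'[0]$ then has no real zero. For SHE it is positive. For KSE it is

$$D(k)=|k|^4-k_1^2+A-ik_1(c+\delta|k|^2), \tag{5}$$

whose real part is positive when $A>1/4$. When $A,c>0$, its imaginary part vanishes only at $k_1=0$, where its real part is positive.

### B. Correcting an approximate solution

A *state* is a triple $\sigma=(\mu,V,w)$. Its residual is $e(\sigma)=F[w]-Uw-Vw$, and its linearization is $M=F'[w]-U-V$. The domain $\mathcal D$, the space $X$ of corrections, and a nonvanishing condition (N) depend on the dimension.

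- For $d=1$, let $\mathcal D=\omega$ and $X=W_0^{4,p}(\omega)$. Corrections are extended by zero. Condition (N) is $Jw(-\ell)\ne0$ and $Jw(\ell)\neq0$, where $Jw=(w,w',w'',w''')$.
- For $d\ge2$, let $\mathcal D=\mathbb R^d$ and $X=W^{4,p}(\mathbb R^d)$, and admit only regular $\mu$. Condition (N) is $w\not\equiv0$ on $\omega$.

In both cases (N) is an open condition, and $M:X\to Y=L^p(\mathcal D)$ is Fredholm. For $d=1$, $M$ is an ordinary differential operator on a bounded interval. For $d\ge2$, its limit at infinity is invertible by Mikhlin's theorem. The remaining terms have order at most one and coefficients vanishing at infinity, so they are compact.

We use the following unique continuation theorem [18]. Suppose $z\in W^{4,2}_{\rm loc}$ satisfies $|\Delta^2z|\le C\sum_{|\alpha|\le3}|\partial^\alpha z|$ on a connected open set. If $z$ vanishes on a nonempty open subset, then it vanishes identically.

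Put $jw=(w,\nabla w,\nabla^2w)\in\mathbb R^m$, where $m=1+d+d(d+1)/2$.

**Lemma 1.** *Let $\sigma$ satisfy (N), and let $x_0\in\omega$. The map*

$$(v,\dot V)\mapsto\big(Mv-\dot Vw,\ jv(x_0)\big)$$

*from $X\times C_c^\infty(\omega)$ to $Y\times\mathbb R^m$ is onto.*

*Proof.* The range contains that of a Fredholm operator, so it is closed. Let $(z,\gamma)\in L^{p'}\times\mathbb R^m$ annihilate it. Varying $\dot V$ gives $zw=0$ in $\omega$. Varying $v$ gives $M^*z=0$ in $\mathcal D\setminus\{x_0\}$, where $z\in W^{4,2}_{\rm loc}$ by elliptic regularity.

By (N), every component of $\mathcal D\setminus\{x_0\}$ contains an open subset of $\omega$ on which $w\ne0$. Unique continuation gives $z=0$ almost everywhere. Then $\gamma\cdot jv(x_0)=0$ for all $v$, so $\gamma=0$. ∎

**Lemma 2.** *Let $\sigma_\kappa$ be a continuous family of states satisfying (N), indexed by a compact metric space. There are $b_1,\dots,b_n\in C_c^\infty(\omega)$ and $\varepsilon_0,C>0$ with the following property. If $\sigma=(\mu,V,w)$ is within $\varepsilon_0$ of $\sigma_\kappa$ and $\|e(\sigma)-g\|_Y\le\varepsilon_0$, then there is $(v,a)\in X\times\mathbb R^n$ with*

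$$e(\mu,\,V+a\cdot b,\,w+v)=g,\qquad \|v\|_X+|a|\le C\|e(\sigma)-g\|_Y .$$

*This correction, and its derivative with respect to $(V,w,g)$, are continuous in $(\kappa,\sigma,g)$.*

*Proof.* Put $L_\kappa(v,a)=M_\kappa v-(a\cdot b)w_\kappa$. By Lemma 1 and the Fredholm property, finitely many $b_j$ make $L_\kappa$ onto at a given $\kappa$. Surjectivity is an open condition, so by compactness finitely many serve for all $\kappa$.

A right inverse $R$ at one point gives the right inverse $R(L_\kappa R)^{-1}$ nearby. A partition of unity then gives a continuous right inverse $R_\kappa$.

With $(v,a)=R_\kappa y$, the equation becomes $y+\mathcal N(y)=g-e(\sigma)$. Here $\mathcal N$ is polynomial and $\mathcal N(0)=0$. For small $\varepsilon_0$ its Lipschitz constant on $\|y\|\le2\varepsilon_0$ is at most $1/2$. The contraction principle and the implicit function theorem give all the assertions. ∎

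Note that the correction vanishes when $e(\sigma)=g$.

### C. From a path outside the layer to a path of exact solutions

**Proposition 1.** *Let $(\mu_t,w_t)$, $0\le t\le1$, be a continuous path satisfying (N), with $e(\mu_t,0,w_t)=0$ outside $\omega$. Suppose that its ends solve (3) with layer filters $V^0,V^1\in C_c^\infty(\omega)$. Then for every $\varepsilon>0$ there is a path*

$$s\mapsto(\mu_{t(s)},V_s,u_s),\qquad t(0)=0,\quad t(1)=1,$$

*of solutions of (3) with the same ends. It satisfies $\|u_s-w_{t(s)}\|_X<\varepsilon$, and all $V_s$ lie in one finite-dimensional subspace of $C_c^\infty(\omega)$.*

The obvious choice $V=e(\mu_t,0,w_t)/w_t$ is singular at the zeros of $w_t$. The proof removes this difficulty in three steps. We take $\varepsilon$ so small that (N) holds within distance $\varepsilon$ of the path, and we let each step move $w_t$ by less than $\varepsilon/4$.

*Proof. First step: a compactly supported residual.* With the filter $(1-t)V^0+tV^1$, the residual is a continuous path in $L^p(\omega)$ that vanishes at both ends. Approximate it uniformly in $t$ by a finite sum

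$$g_t=\sum_i\theta_i(t)g^i,\qquad g^i\in C_c^\infty(\omega),\quad g_0=g_1=0,$$

with continuous $\theta_i$. Lemma 2 gives a path of states $\sigma_t$ with the same ends and with residual exactly $g_t$. All $g_t$ are supported in one compact set $K\subset\omega$.

*Second step: general position.* Fix $(t_0,x_0)\in[0,1]\times K$. At the state $\sigma_{t_0}$, Lemma 1 provides $m$ pairs $(v_i,\dot V_i)$ with $Mv_i=\dot V_iw$ whose jets $jv_i(x_0)$ form a basis of $\mathbb R^m$.

Add $\sum\alpha_i(v_i,\dot V_i)$ to the field and filter of $\sigma_t$. Then restore the residual $g_t$ by Lemma 2, and call the resulting field $w_{t,\alpha}$. At $t=t_0$ the correction is $O(|\alpha|^2)$. Hence $\partial_\alpha jw_{t,\alpha}(x)$ has rank $m$ at $(t_0,x_0,0)$, and therefore nearby.

Collect these pairs over a finite cover of $[0,1]\times K$. We obtain a small open ball $B\subset\mathbb R^k$ such that the rank is $m$ on all of $[0,1]\times K\times B$. Consider the relatively open set

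$$O=\{(t,\alpha)\in[0,1]\times B:\ jw_{t,\alpha}(x)\ne0\text{ for all }x\in K\}.$$

For fixed $t$, the map $(x,\alpha)\mapsto jw_{t,\alpha}(x)$ is a $C^1$ submersion near $K\times B$. Its zeros form a manifold of dimension $d+k-m\le k-2$. The excluded values of $\alpha$ thus form a relatively closed set of zero $(k-1)$-dimensional Hausdorff measure. Such a set does not disconnect $B$.

Every slice of $O$ is therefore nonempty and connected. Since the projection $O\to[0,1]$ is open, $O$ is connected, and hence path-connected.

Choose a path in $O$ from $t=0$ to $t=1$. Join its ends to $\alpha=0$ by segments at $t=0$ and $t=1$, on which the residual is zero. We now have a path $\sigma_s$ with the original ends and with residual $g_s$. On its middle part the field has nonzero jet everywhere on $K$. On the two outer parts $g_s=0$.

*Third step: conversion of the residual into a filter.* Let $\mathcal B$ be a small closed ball about zero in $Y$. For $h\in\mathcal B$, Lemma 2 corrects $\sigma_s$ to a state with residual $g_s+h$. Call its field $u(s,h)$.

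On the middle part these fields form a precompact set in $C^2(K)$. If $\mathcal B$ is small enough, their jets are bounded away from zero on $K$. We claim that

$$\big|\{x\in K:\ |u(s,h)(x)|\le2\eta\}\big|\to0\quad\text{as }\eta\to0, \tag{6}$$

uniformly on the middle part. Otherwise some $C^2$ limit $u$, with $ju\ne0$ on $K$, would vanish on a set of positive measure. But $\nabla u$ and $\nabla^2u$ vanish almost everywhere on $\{u=0\}$, which is a contradiction.

Let $\psi:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Define

$$\Phi(s,h)=-\big[1-\psi\big(u(s,h)/\eta\big)\big]g_s .$$

By (6), $\Phi$ maps $[0,1]\times\mathcal B$ into $\mathcal B$ when $\eta$ is small. It is continuous, and its range is precompact because $W^{4,p}$ embeds compactly in $C(K)$.

The continuation principle [16] states that for such a map the set $\{(s,h):h=\Phi(s,h)\}$ contains a connected subset meeting both $s=0$ and $s=1$. At these two values $g_s=0$, so $h=0$.

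At every fixed point the residual equals

$$g_s+h=\psi(u/\eta)\,g_s=\widetilde Vu,\qquad \widetilde V=\frac{\psi(u/\eta)}{u}\,g_s\in C_0(\omega).$$

Adding $\widetilde V$ to the layer filter gives an exact solution of (3), depending continuously on $(s,h)$. Thus the two given ends lie in one connected subset of

$$\mathcal S=\{(t,V,u):\ e(\mu_t,V,u)=0,\ V\in C_0(\omega),\ \|u-w_t\|_X<\varepsilon\}.$$

It remains to obtain a path with finitely many amplitudes. Given a point of $\mathcal S$ and a sufficiently close second point, interpolate $t$, $V$ and $u-w_t$ linearly between them. The residual is small and vanishes at both ends, so Lemma 2 turns this segment into a path in $\mathcal S$. The path components of $\mathcal S$ are therefore open, and our two ends are joined by a path.

Approximate the filters along this path uniformly by elements of one finite-dimensional subspace of $C_c^\infty(\omega)$, keeping the ends fixed. A last application of Lemma 2 restores exactness and adds only finitely many functions. ∎

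### D. Cutting and sliding

We now construct the paths required by Proposition 1.

**Proposition 2.** *Let $u^0,u^1$ be localized solutions of (3) with $V=0$ and with outer filters $A^0H^0$, $A^1H^1$, where $H^0,H^1$ are windows. Suppose that their parameters $(r,A)$, or $(c,A)$, are joined by a path of regular values. Then $u^0$ and $u^1$ are joined by a path of localized solutions of (3), with a layer filter (4) that vanishes at both ends. Along it, $U$ lies between zero and the largest $A$ on the parameter path.*

*Proof.* Let $\beta(x_1)\in[0,1]$ be smooth, equal to $1$ for $x_1\le-\ell$ and to $0$ for $x_1\ge\ell$. For a solution $u$ with outer filter $AH$, put

$$u_t^\pm(x)=u(x\pm te_1),\qquad U_t^\pm(x)=AH(x\pm te_1),$$

$$w_t=\beta u_t^-+(1-\beta)u_t^+,\qquad U_t=\beta U_t^-+(1-\beta)U_t^+ . \tag{7}$$

This cuts $u$ at the layer and slides both halves into it. The equation holds exactly outside $\omega$, and $w_0=u$. As $t\to\infty$, we have $w_t\to0$ in $W^{4,p}$ and $U_t\to A$ uniformly.

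*Case $d\ge2$.* Include $t=\infty$ in the parameter interval. Follow (7) from $u^0$ to zero, move the constant parameters with $w=0$, and follow (7) backward to $u^1$.

To secure (N), take a bump $b\in C_c^\infty(\omega)$ of height one. Before starting, add to $u^0$ a multiple of $b$ that grows from zero to a value larger than $\sup_t\|w_t\|_\infty$. Keep this term along the path, and remove it after reaching $u^1$. While the multiple is changing, (N) holds because $u^0$ and $u^1$ cannot vanish identically on $\omega\setminus\operatorname{supp}b$, by unique continuation. Proposition 1 now applies.

*Case $d=1$.* Here both halves must remain nonzero. For regular constant parameters the origin of the spatial ODE is hyperbolic. It has two stable and two unstable roots, as one sees by increasing $A$ to infinity.

By the local unstable manifold theorem, the small decaying solutions on $(-\infty,\ell]$ are parametrized by a disc in the unstable plane. The parametrization is continuous in $r$ or $c$, and in outer filters uniformly close to $A$. The same holds on $[-\ell,\infty)$ with the stable plane.

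Follow (7) up to a large finite $t$, so that both halves lie in these discs. Keeping their disc coordinates fixed, deform $U_t^\pm$ linearly to the constant $A$. Do the same for $u^1$.

A punctured disc is path-connected. We can therefore join the two left halves through small nonzero solutions, and likewise the two right halves, while the parameters follow the given path. Glue the halves with $\beta$ throughout. Uniqueness for the ODE gives (N), and Proposition 1 applies. ∎

## III. SPAN-WISE LOCALIZED SOLUTIONS

### A. Snaking branches, isolas and all other solutions

For SHE every $A\ge0$ is regular. Applying Proposition 2 at fixed $r$, with $A$ decreasing from $A_f$ to zero, gives the following.

**Theorem 1.** *Let $d\ge1$, $r<0$, $\ell>0$ and $A_f\ge0$, and let $H$ be a window. Let $u_0$ be any localized solution of the filtered SHE, $F[u]=A_fHu$. Let $\varphi$ be any localized solution of $F[u]=0$. Then there is a path of localized solutions of*

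$$F[u]=\Big(U+\sum_{j=1}^Na_jH_j\Big)u$$

*from $(U,a,u)=(A_fH,0,u_0)$ to $(0,0,\varphi)$. The $H_j$ are supported in $|x_1|<\ell$, and $0\le U\le A_f$ along the path.*

*In particular, any two localized solutions of SHE are connected by a layer filter alone, with $U\equiv0$.*

The proof is unchanged if $2u^3-u^5$ is replaced by any polynomial without constant and linear terms. It thus also covers planar patterns of the quadratic-cubic equation, such as those of Refs. [8–10].

In the last statement of the theorem, every state on the path solves the original equation outside the layer. This is so even when the patterns being connected are much wider than the layer.

### B. One finite filter for all solutions

In Theorem 1 the functions $H_j$ depend on the two solutions. In one dimension this dependence can be removed, although the localized solutions need not form a compact set.

**Theorem 2.** *Let $d=1$ and $\ell>0$, and let $I\subset(-\infty,0)$ be a compact interval. There are finitely many functions $H_1,\dots,H_N$ as in (4), and a constant $a_*$, with the following property. For every $r\in I$, any two localized solutions of SHE are joined by a path of localized solutions of*

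$$F[u]=\sum_{j=1}^Na_jH_ju,\qquad |a_j|\le a_* .$$

*Proof.* We first bound all localized solutions. Put $\nu(x)=1/\cosh(x-x_0)$, so that $|\nu'|,|\nu''|\le\nu$. Multiplying SHE by $\nu u$ and integrating gives

$$\int\nu\,(u''^2+u^6)\le\int\nu\,\big(2|u'u''|+3|uu''|+2u^4\big).$$

Integration by parts also gives $\int\nu u'^2\le\int\nu(|uu''|+u^2/2)$. By Young's inequality, $\int\nu(u''^2+u^6)$ is bounded independently of $u$ and $x_0$. Sobolev's inequality and the equation then yield $|Ju|\le\rho_*$ on $\mathbb R$, uniformly for $r\in I$.

Next we rescale. With $\rho=|Ju(-\ell)|$ and $y=u/\rho$, the problem in the layer is

$$\big(r-(1+\partial_x^2)^2\big)y+2\rho^2y^3-\rho^4y^5=Vy,\qquad Jy(\pm\ell)=\xi_\pm. \tag{8}$$

This problem remains meaningful at $\rho=0$, and Sec. II applies to it on $\omega$ with $\mu=(r,\rho)$. Its data $\pi=(r,\rho,\xi_-,\xi_+)$ will range over the compact, path-connected set

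$$P=\{r\in I,\ 0\le\rho\le\rho_*,\ |\xi_-|=1,\ \Gamma^{-1}\le|\xi_+|\le\Gamma\}.$$

The constant $\Gamma\ge2$ is fixed in part (iii). We may shrink $\ell$ so that, for $V=0$, every solution with $|Jy(-\ell)|=1$ exists across $\omega$ and satisfies $1/2\le|Jy|\le2$. The data in $P$ that are solvable with $V=0$ then form a nonempty compact set $P_0$.

*(i) Solutions for fixed data.* Every $\pi\in P$ admits a solution $(V,y)$ with $V\in C_c^\infty(\omega)$. To see this, take a loop in $P$ based in $P_0$ and passing through $\pi$. Construct $w_t$ by adding Hermite polynomials to the solution at the base point, and apply Proposition 1. The function $t(s)$ takes every value in $[0,1]$.

Any two such solutions for the same $\pi$ are joined by a path of solutions for that $\pi$. This is Proposition 1 applied to the segment between them.

*(ii) A finite set of filters.* A solution at $\pi$ extends to a continuous family over a neighborhood of $\pi$: adjust its boundary data by a Hermite polynomial and apply Lemma 2. Choose finitely many such families $S_i$, defined on compact sets $P_i$ whose relative interiors cover $P$. Let $S_0$ be the family with $V=0$ over $P_0$.

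For $\pi\in P_i\cap P_j$, part (i) gives a path from $S_i(\pi)$ to $S_j(\pi)$. Let $\pi'\in P_i\cap P_j$ be close to $\pi$. Add to this path the linear interpolation between $S_i(\pi')-S_i(\pi)$ and $S_j(\pi')-S_j(\pi)$. The result has the data $\pi'$, exact ends and a small residual. Lemma 2 corrects it to a path of solutions from $S_i(\pi')$ to $S_j(\pi')$.

By compactness, finitely many such neighborhoods cover all the sets $P_i\cap P_j$. Every filter used so far therefore lies in one bounded subset of one finite-dimensional space. This fixes the $H_j$ and $a_*$.

Any path in $P$ that starts in $P_0$ can now be followed with these filters. Divide it into finitely many pieces, each lying in one $P_i$. Follow $S_i$ on each piece, and switch families at the starting and division points.

*(iii) The path of a given solution.* Parametrize the local stable manifold by a disc $|\zeta|\le\varepsilon_1$, with the norm of each point comparable to $|\zeta|$, uniformly in $r$. Given a localized solution $\varphi$, make the following moves.

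1. Translate $\varphi$ to the left until $J\varphi(\ell)$ lies in the local stable manifold, with coordinate $\zeta$. During this move $1/2\le|\xi_+|\le2$.
2. Rescale $\zeta$ to the length $\varepsilon_1\rho/\rho_*$, and maintain this relation from now on.
3. Translate the left half back to the right, until its datum at $-\ell$ lies in the local unstable manifold.
4. Move this datum within the punctured local unstable manifold to a standard point, and rotate $\zeta$ to a standard direction.

Throughout, $0<\rho\le\rho_*$. Also $|\xi_+|$ stays between $\Gamma^{-1}$ and $\Gamma$, for a constant $\Gamma$ independent of $\varphi$ and $r$. We obtain a path in $P$ whose end depends only on $r$.

Follow this path as in (ii), ending on a fixed family $S_i$ at the standard data. Multiplying by $\rho$ and attaching the two decaying outer halves gives a path of localized solutions on $\mathbb R$. All $\varphi$ are thus joined to the same state. ∎

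At each $r$, the snaking solutions, asymmetric states, isolas and multi-pulse solutions therefore lie in a single component of one solution set with finitely many amplitudes.

### C. Why does the order of the equation matter?

The third step of Proposition 1 needs a residual that is small in $L^p$ to change $u$ only slightly in $C^2$. This holds for fourth-order equations and fails for second-order ones.

The conclusion fails there as well. For $u''-u+u^3=Vu$, each outer half of a localized solution is a translate of $\pm\sqrt2\operatorname{sech}x$, and all zeros in the layer are simple. The signs of the tails and the number of zeros are then constant along every path. In particular, $\sqrt2\operatorname{sech}x$ cannot be joined to its negative.

## IV. STREAM-WISE LOCALIZED SOLUTIONS

### A. Reaching every traveling pulse

For KSE the value $A=0$ is not regular, because Galilean invariance produces a zero spatial eigenvalue. The layer filter lets us switch off the outer filter before the pulse is assembled.

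**Theorem 3.** *Let $d=1$, $\delta\ge0$ and $\ell>0$. Let $u_0$ be any localized solution of the filtered KSE, $F[u]=A_fHu$, with regular $(c,A_f)$. Let $\varphi$ be any localized traveling wave of the unfiltered KSE, with speed $c_*>0$. Then a path of localized solutions of (3), with a layer filter (4), joins $u_0$ to $\varphi$. On a final portion of this path, $U=0$ and $c=c_*$.*

The starting values $A_f=4.8$, $c=0$ of Ref. [2] are regular. Pulses for $\delta=0$ were computed in Ref. [19], and their existence was proved in Ref. [11].

*Proof.* Integrating $F[\varphi]=0$ once gives

$$\varphi'''+\delta\varphi''+\varphi'-c_*\varphi+\varphi^2/2=0 .$$

The cubic $\lambda^3+\delta\lambda^2+\lambda-c_*$ has one positive root $\lambda_1$. Its other roots solve $\lambda^2+(\delta+\lambda_1)\lambda+c_*/\lambda_1=0$, so they have negative real parts. Choose $\gamma>0$ smaller than the absolute values of all three real parts. Then $J\varphi=O(e^{-\gamma|x|})$.

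With constant damping $A$, the characteristic polynomial is

$$\lambda^4+\delta\lambda^3+\lambda^2-c_*\lambda+A .$$

For small $A\ge0$, one root lies in $|\operatorname{Re}\lambda|<\gamma$ and the other three lie outside the closed strip. We may thus use the strong unstable and strong stable manifold theorems. They parametrize the small half-line solutions that decay like $e^{-\gamma|x|}$ by an interval on the left and a disc on the right, continuously in $A$.

Apply (7) to $\varphi$ with $U=0$, until both halves lie in these manifolds. Keep their nonzero coordinates fixed and raise $A$ to a small positive value, which is regular. Slide further if necessary.

The set of regular $(c,A)$ is path-connected. The construction in Proposition 2 for $d=1$ therefore joins the present pair of halves to $u_0$. The whole path satisfies (N). Reverse it and apply Proposition 1, which for $d=1$ does not require regular parameters. Since $t(s)\to1$ as $s\to1$, the final portion has $U=0$ and $c=c_*$. ∎

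### B. A treatment of the singularity with one amplitude

We now return to the original filter, $U=AH$ and $V=0$. We fix the position of the pulse by a phase condition, as is usual for connecting orbits [20], and leave $c$ free. Pulses localized in two directions were computed in Ref. [21], so we allow $d\le3$.

Let $X_e$ be the subspace of $W^{2,2}(\mathbb R^d)$ of functions that are even in each of $x_2,\dots,x_d$. A pulse $\varphi\in X_e$ with speed $c_*>0$ is *nondegenerate* if all solutions $(v,\dot c)\in X_e\times\mathbb R$ of

$$F'[\varphi]v+\dot c\,\partial_1\varphi=0$$

are multiples of $(\partial_1\varphi,0)$.

**Theorem 4.** *Let $d\le3$ and $\delta\ge0$, and let $\varphi$ be a nondegenerate pulse. Let $H$ be any window that is even in $x_2,\dots,x_d$, and let $\vartheta\in L^2$ satisfy $\langle\partial_1\varphi,\vartheta\rangle\ne0$. There is $A_1>0$ such that for $0\le A\le A_1$ the system*

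$$F[u]=AHu,\qquad \langle u-\varphi,\vartheta\rangle=0$$

*has exactly one solution $(u_A,c_A)$ in a fixed neighborhood of $(\varphi,c_*)$ in $X_e\times\mathbb R$. It is continuous on the closed interval $[0,A_1]$ and equals $(\varphi,c_*)$ at $A=0$.*

*Proof.* With $D$ from (5), define the Fourier multipliers $T=-ik_1/D$ and $Q=A/D$. Put $\chi=1-H$. The filtered equation is equivalent to

$$G(u,c,A):=u-T(u^2/2)-Q(\chi u)=0 .$$

Let $c$ be near $c_*$ and let $0\le A\le1$. Since $|D|\ge c|k_1|$, we have $|T|\le1/c$. If $k_1^2\le A/2$, then $\operatorname{Re}D\ge A/2$ and $|Q|\le2$. Otherwise $|Q|\le A/(c|k_1|)\le\sqrt{2A}/c$. For $|k|\ge2$ we have $|D|\ge\frac34|k|^4$. Hence, uniformly in $c$ and $A$,

$$|T|\le C(1+|k|)^{-3},\qquad |Q|\le C(1+|k|)^{-4}.$$

Both symbols are continuous in $(c,A)$ whenever $k_1\ne0$, and $Q=0$ at $A=0$. By dominated convergence, $T$ and $Q$ are strongly continuous as operators $L^2\to W^{2,2}$, including at $A=0$. So are $\partial_cT=-T^2$ and $\partial_cQ=-TQ$.

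Multiplication by $u$ or by $\chi$ is compact from $W^{2,2}$ to $L^2$. A bounded, strongly continuous family composed with a compact operator is norm continuous. Thus $G$ and its derivative with respect to $(u,c)$ are continuous up to $A=0$.

At $(\varphi,c_*,0)$, the derivative of the full system is

$$(v,\dot c)\mapsto\big(v-T(\varphi v)+\dot c\,T\varphi,\ \langle v,\vartheta\rangle\big).$$

This is the identity plus a compact operator. Multiplying its first component by $D$ gives the linearized equation, so it is injective by nondegeneracy. It is therefore invertible. The implicit function theorem with a continuous parameter completes the proof. ∎

For $A>0$ the multiplier bounds give $u_A\in W^{4,2}$. The equation then gives $u_A\in W^{4,p}$, so Proposition 2 applies to $u_A$. Consequently, in two and three dimensions every nondegenerate pulse can be reached from every localized solution with a regular filter $A_fH$. The last portion of that path is continuous in $W^{2,2}$.

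### C. Why need the tail not be kept short?

In Ref. [2] the continuation is steered so as to suppress a slow tail, whose length is about $c/A$. Such a suppression is not always possible.

For $d=1$, $F[u]$ is a derivative. Every localized solution of $F[u]=AHu$ with $A,c>0$ therefore satisfies $\int Hu=0$. If such solutions converge to a pulse $\varphi$ in $L^1$, as they would with uniformly short tails, then $\int H\varphi=0$.

For $\delta=4$ and $c=6$, KSE has the positive pulse [22]

$$\varphi(x)=15\big(1-\tanh\tfrac x2\big)\operatorname{sech}^2\tfrac x2 .$$

It violates this constraint for every window and every position.

Theorem 3 reaches this pulse nevertheless, because the layer filter can change sign. Theorem 4 avoids the constraint in a different way: it requires convergence only in $W^{2,2}$, where a long tail of small height is harmless.

## V. CONCLUDING REMARKS

We have determined what the damping filter can reach in the two model problems of Ref. [2], once finitely many amplitudes are allowed in a thin layer. In Sec. III, the connection observed there between one snaking branch and one isola was extended to all localized solutions of SHE in all dimensions. In one dimension, a single finite family of filters suffices for all of them. In Sec. IV, every one-dimensional pulse of KSE with positive speed was reached. For nondegenerate pulses in up to three dimensions, the singularity of the one-amplitude method was shown to be removable.

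These theorems concern the reach of continuation. They do not assert that localized solutions exist at given parameters, and they do not say how to choose a path efficiently when the target is unknown. The number and size of the amplitudes come from compactness arguments and are not estimated. We also do not claim that one amplitude with a fixed window reaches every solution.

It remains open how few amplitudes suffice in Theorem 2, and whether one finite family serves all solutions when $d\ge2$. An extension to the Navier-Stokes equations would require a new version of the third step in Proposition 1, since a scalar filter cannot directly absorb a vector residual.
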